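\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\BB{\mathbf B}
\def\cy#1{{\mathcal #1}}
\def\sy#1{\langle #1\rangle}
\def\smat#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\begin{document}
\begin{center}
{\Large Higher $K$-groups of Local Augmentations\\[0.5ex] and the Schur Complement}
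\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Sheiham computed the Whitehead group of a local augmentation by
Gaussian elimination. We extend this computation to all degrees. For
any ideal $I$ in the Jacobson radical of an associative ring $B$, the
groups $K_n(B,I)$ are the homotopy groups of a cubical set whose
$n$-cubes are $n\times n$ matrices and whose faces are principal
submatrices and Schur complements. The same cubical set gives the
$K$-theory of a local ring with infinite residue division ring.

In degree two we deduce a presentation of $K_2(B,I)$ by Dennis--Stein
symbols for every radical ideal, with no commutativity or splitting
hypothesis.
\end{abstract}

\section{Introduction}
\subsection{Commutators and $K_2$}
A ring homomorphism $\epsilon:B\to A$ is \emph{local} if it reflects
invertibility of square matrices, and is a \emph{local augmentation} if
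it is also split surjective. The main theorem of Sheiham~\cite{She03}
states that in the latter case
\begin{equation}\label{sheiham}
K_1(B)\cong K_1(A)\oplus \epsilon^{-1}(1)/C .
\end{equation}
Here $C$ is generated by the elements $(1-ab)(1-ba)^{-1}$ with $a\in B$
and $\epsilon(b)=0$; see \cite[Proposition 3.4]{She03} for other
generating sets. Our aim is to extend (\ref{sheiham}) from $K_1$ to
every $K_n$.

For an ideal $I$ of $B$, let $F(B,I)$ be the base-point component of
the homotopy fibre of $\BB\GL(B)^+\to \BB\GL(B/I)^+$, so that
$K_n(B,I)=\pi_nF(B,I)$ for $n\geq1$. The map $B\to B/I$ is local exactly
when $I\subset\rad(B)$. In degree one the splitting is known to be
unnecessary: the formula $K_1(B,I)\cong(1+I)/C$ for such ideals goes back
to Vaserstein~\cite{Vas69} (see also \cite[Ch.~1]{Oli88}). Our first
theorem finds $K_2(B,I)$ among the relations between the generators
of~$C$.

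\begin{definition}\label{define_D}
Let $I\subset\rad(B)$. The group $D=D(B,I)$ has a generator $\sy{a,b}$
for each $a,b\in B$ with $a\in I$ or $b\in I$. Put
$\partial\sy{a,b}=(1-ab)(1-ba)^{-1}$ and, for a unit $u$, put
${}^u\sy{a,b}=\sy{uau^{-1},ubu^{-1}}$. The relations are
\begin{align*}
xyx^{-1}&={}^{\partial x}y &&\text{for generators $x,y$},\tag{D0}\\
\sy{a,b}\sy{b,a}&=1,\tag{D1}\\
\sy{a,b+c-bac}&={}^{1-ab}\sy{a,c}\;\sy{a,b}
   &&\text{if $a\in I$ or $b,c\in I$},\tag{D2}\\
\sy{ab,c}&=\sy{a,bc}\sy{b,ca}&&\text{if $a$, $b$ or $c$ is in $I$}.\tag{D3}
\end{align*}
\end{definition}

\begin{maintheorem}\label{K2_theorem}
For every associative ring $B$ and every ideal $I\subset\rad(B)$ there
is a natural exact sequence
\[
0\to K_2(B,I)\to D(B,I)\xrightarrow{\ \partial\ }1+I\to K_1(B,I)\to0 .
\]
In particular $D(B,I)$ is a central extension of $C$ by $K_2(B,I)$.
\end{maintheorem}

The symbols are those of Dennis and Stein~\cite{DS73}. For commutative
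$B$ the theorem says $K_2(B,I)\cong D(B,I)$, which is due to Maazen and
Stienstra~\cite{MS78} for split ideals and to Keune~\cite{Keu78} in
general. The non-commutative form of the relations is, up to
conventions, that of Kolster~\cite{Kol85}, who used them to describe the
absolute group $K_2(B)$ of a local ring. We know of no earlier
proof for radical ideals in arbitrary rings.

\subsection{Schur Complements}
Theorem~\ref{K2_theorem} will be deduced from a description of the
whole space $F(B,I)$. A single step of Gaussian elimination replaces a
matrix by a Schur complement. We use this step as a face operator.

\begin{definition}\label{define_X}
For any ideal $I$ of $B$ let $X_n=X_n(B,I)$, $n\geq0$, be the set of
$n\times n$ matrices over $B$ which are upper unitriangular modulo $I$
and whose principal submatrices are all invertible. (The second
condition follows from the first if $I\subset\rad(B)$.) Define
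$d_i^0,d_i^1:X_n\to X_{n-1}$ for $1\leq i\leq n$ by
\[
d_i^0M=(M_{jl})_{j,l\neq i},\qquad
d_i^1M=(M_{jl}-M_{ji}M_{ii}^{-1}M_{il})_{j,l\neq i},
\]
and let $s_i:X_{n-1}\to X_n$ insert the $i$th row and column of the
identity matrix. These operators make $X=X(B,I)$ a cubical set. Its
realization $|X|$ is the corresponding quotient of
$\coprod_nX_n\times[0,1]^n$.
\end{definition}

\begin{maintheorem}[Main Theorem]\label{main_theorem}
Let $B$ be an associative ring and $I\subset\rad(B)$ an ideal. There is
a natural homotopy equivalence $|X(B,I)|\simeq F(B,I)$, and hence
\[
K_n(B,I)\cong\pi_n|X(B,I)|\qquad\text{for all $n\geq1$}.
\]
More generally, this holds whenever $I/(I\cap\rad(B))$ is a finite,
possibly empty, product of infinite simple Artinian rings.
\end{maintheorem}

No plus construction or group completion is applied to $|X|$, and
$K_n(B,I)$ is read off from matrices of size at most $n+1$.
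Taking $I=B$ gives $|X(B,B)|\simeq\BB\GL(B)^+$ for every local ring with
infinite residue division ring. For arbitrary ideals the conclusion is
false (example~\ref{pi_one}).

\begin{corollary}\label{augmentation}
If $\epsilon:B\to A$ is a local augmentation with kernel $I$ then
\[
K_n(B)\cong K_n(A)\oplus\pi_n|X(B,I)|\quad(n\geq1),\qquad
K_2(B)\cong K_2(A)\oplus\Ker(D\to C).
\]
\end{corollary}

The case $n=1$ is (\ref{sheiham}), again by example~\ref{pi_one}. The
corollary applies, for any coefficient ring $A$, to the rings which
motivate~\cite{She03}: the Cohn localizations $\Sigma^{-1}A[x]$ and
$\Sigma^{-1}A\pi$, and twisted power series rings.

\subsection{Other Descriptions of Higher $K$-groups}
Matrices which are unitriangular modulo $I$ are familiar from the
relative Volodin space \cite{Sus81,SW92}, \cite[\S11.3]{Lod92}. That
space is a union of classifying spaces of matrix groups of all sizes,
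and a plus construction is needed to obtain $K$-theory from it.
Grayson~\cite{Gra12} presents all the higher $K$-groups by generators and
relations (see also~\cite{Koc26}), using complexes of modules of
unbounded rank. Closest in spirit to $X$ are the bi-Grassmannian
complexes of an infinite field, studied by Goncharov~\cite{Gon93} and
Yagunov~\cite{Yag97} in connection with the homology of $\GL$. Their
differentials also delete and contract vectors. To our knowledge the
cubical set $X$ has not been used before as a model for $K$-theory.
\bigskip

Section~\ref{section:def} introduces the groups and complexes which
link $X$ to $K$-theory. Section~\ref{section:D} establishes some
identities in $D$. Theorem~\ref{main_theorem} is proved in
section~\ref{section:main}, independently of section~\ref{section:D}, and
theorem~\ref{K2_theorem} in section~\ref{section:K2}.

\section{Definitions and Examples}\label{section:def}
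Rings are unital, and the zero ring is allowed. We fix an ideal $I$ of
$B$ and write $A=B/I$ and $\Gamma=\Ker(B^\bullet\to A^\bullet)$, where
$B^\bullet$ is the group of units. `Ordered' means linearly ordered and
`increasing' means strictly increasing. Products of ordered sets are
ordered lexicographically.

\subsection{Triangular Groups}
For a set $S$ let $\GL_S(B)$ be the group of invertible $S\times S$
matrices which differ from the identity in finitely many entries.

\begin{definition}
Let $\prec$ be a transitive relation on $S$. Write $\mathfrak r(S,\prec)$
for the non-unital ring of finitely supported $S\times S$ matrices $x$
over $B$ such that $x_{ij}\in I$ unless $i\prec j$, and put
\[
G(S,\prec)=\{g\in\GL_S(B)\mid g,g^{-1}\in1+\mathfrak r(S,\prec)\}.
\]
If $S$ is ordered, put $G_S=G(S,<)$. For $T\subset S$ let
$G_{S,T}\subset G_S$ consist of the matrices whose rows outside $T$ are
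those of the identity.
\end{definition}
Thus $G_S$ consists of the invertible matrices which are upper
unitriangular modulo $I$. An injection preserving $\prec$ induces a
homomorphism of these groups. Taking the $T\times T$ block is a
retraction $G_{S,T}\to G_T$.

\begin{definition}
The ideal $I$ has \emph{common rows} if, for every finite ordered set $S$,
every $i\in S$ and all $g_1,\dots,g_m\in G_S$, there is a row $u$ such
that each $g_j$ remains in $G_S$ when its $i$th row is replaced by $u$.
\end{definition}
This is the only property of $I$ used in the proof of
theorem~\ref{main_theorem}.

\begin{lemma}\label{common_rows}
The ideals in theorem~\ref{main_theorem} have common rows.
\end{lemma}
\begin{proof}
If $I\subset\rad(B)$ take $u=e_i$, the standard basis vector. In general
the image $\bar I$ of $I$ in $B/\rad(B)$ has an identity element, so
$B/\rad(B)=\bar I\times B'$ with $B'$ a quotient of $A$. If $u\equiv e_i$
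modulo $I$ then the new matrices are unitriangular over $A$, hence
invertible over $B'$, and we need only make them invertible over $\bar
I$. The image of $u$ in $\bar I^S$ may be chosen freely. In a factor
$M_d(k)$ of $\bar I$, with $k$ an infinite division ring, we must find $d$
vectors spanning a common complement to $m$ subspaces of codimension $d$
in $k^{d|S|}$. They can be chosen one at a time, since a vector space over
$k$ is not a finite union of proper subspaces.
\end{proof}

\subsection{Arrays}
It is convenient to enlarge $X$ so that the cells are products of
simplices.

\begin{definition}\label{define_array}
An \emph{array} on a finite ordered set $S$ is a left $B$-module $P$
with a sequence $(v_{i0},\dots,v_{ik_i})$ in $P$, $k_i\geq0$, for each
$i\in S$, subject to the following condition. Every \emph{transversal}
$(t_i)_{i\in S}$, that is, every choice of one term from each sequence, is
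a basis of $P$ and satisfies
\[
v_{ia}-v_{ib}\in IP+\textstyle\sum_{j>i}Bt_j\qquad\text{for all $i,a,b$}.
\]
Isomorphic arrays are identified. The \emph{type} of the array is
$(k_i)$ and its \emph{dimension} is $\sum k_i$. It is \emph{reduced} if all
$k_i\geq1$, and \emph{degenerate} if some sequence has two equal
consecutive terms.
\end{definition}
Equivalently, one transversal is a basis, and in that basis the members of
each transversal are the rows of a matrix in $G_S$. If $k_i=0$ we may
\emph{contract} the index $i$, by passing to $P/Bv_{i0}$ and
forgetting $i$. The result is again an array.

For $T\subset S$, the arrays with $k_i=0$ for $i\notin T$ form a
multisimplicial set $W_{S,T}$, in which faces delete terms and
degeneracies repeat them. Put $W_S=W_{S,S}$. An index $i$ can be adjoined
to an array by adding a summand $Be_i$ to $P$, with sequence $(e_i)$. We use
direct limits along these maps to define $|W_{S,T}|$ and its chain
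complexes for infinite $S$.

\begin{lemma}\label{classifying}
If $I$ has common rows then $|W_{S,T}|\simeq\BB G_{S,T}$, compatibly with
adjoining and contracting indices and with enlarging $T$.
\end{lemma}
\begin{proof}
We may assume $S$ finite. Let $E$ be the multisimplicial set of families
of sequences of rows in $B^S$, equal to $(e_i)$ for $i\notin T$, all of
whose transversals lie in $G_{S,T}$. This group acts freely on $E$ with
quotient $W_{S,T}$, and the three operations lift to equivariant maps.
So it suffices to contract each finite subcomplex $K$ within $|E|$.
Given $i\in T$, choose a row $u$ which can replace the $i$th row in every
vertex of $K$. Prefixing $u$ to the $i$th sequence gives a homotopy from
the inclusion of $K$ to the map which replaces the $i$th sequence by
$(u)$. Repeat for each $i\in T$, starting each time from the finite
image just obtained. The last map is constant.
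\end{proof}

Let $\cy T$ be the category of pairs $(S,T)$ of finite ordered sets
$T\subset S$, in which a morphism $(S,T)\to(S',T')$ is an increasing map
$f:S'\to S$ with $T\subset f(T')$. Contracting the indices outside
$f(S')$ makes $|W_{S,T}|$ a functor on $\cy T$. Put
\[
Y=\colim_{\cy T}|W_{S,T}| .
\]
The colimit of the sets of $n$-dimensional arrays is the set of reduced
$n$-dimensional arrays, and likewise for degenerate arrays. Colimits
commute with the pushouts which attach cells, so $Y$ is a CW complex with
one cell $\Delta^{k_1}\times\dots\times\Delta^{k_r}$ for each
non-degenerate reduced array on $\{1,\dots,r\}$, $r\geq0$.

Let $\cy U$ be the chain complex freely generated by all reduced arrays,
with differential $\sum_{i,j}(-1)^{k_1+\dots+k_{i-1}+j}d_{ij}$. Here
$d_{ij}$ deletes $v_{ij}$ and then, if $k_i=1$, contracts $i$. The cellular
complex $\cy C(Y)$ is the quotient of $\cy U$ by the degenerate arrays.

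The cells with $r\leq1$ form the subcomplex $|W_{\{1\}}|=\BB\Gamma$, the
edge $(v,uv)$ representing $u\in\Gamma$. Arrays of type $(1,\dots,1)$
correspond bijectively to matrices $M\in X_r$: the $i$th sequence is
$(e_i,m_i)$, where $m_i$ is the $i$th row of $M$. Dividing by $e_i$ gives
$d_i^0M$ and dividing by $m_i$ gives $d_i^1M$. This proves the cubical
identities for $X$ and defines a cellular map $\iota:|X|\to Y$. Direct sum
makes $|X|$ and $Y$ connected topological monoids.

\begin{example}\label{pi_one}
Every element of $X_2$ has the form
\begin{equation}\label{square}
M=\begin{pmatrix}u&0\\0&v\end{pmatrix}
\begin{pmatrix}1&-a\\-b&1\end{pmatrix},\qquad
u,v,1-ab\in\Gamma,\quad b\in I .
\end{equation}
We compose paths from right to left. Then $\pi_1|X|$ has generators $[u]$,
$u\in\Gamma$, and relations $[1]=1$ and $[v(1-ba)][u]=[u(1-ab)][v]$. The
cases $a=b=0$, $v=a=1$ and $u=v=1$ say respectively that the generators
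commute, that $[\ ]$ is multiplicative and that $[1-ba]=[1-ab]$. These
imply the general case. If $I\subset\rad(B)$ we get
$\pi_1|X|=(1+I)/C$, since $C$ contains
$ugu^{-1}g^{-1}=\partial\sy{u,(1-g)u^{-1}}$ for $u,g\in\Gamma$. The loop of
$|W_S|$ which changes $(e_i)$ into $(m_i)$ one row at a time maps to the
product of the pivots of $M$, which is the determinant used
in~\cite{She03}.

If instead $I=B$ is commutative then $\pi_1|X|=B^\bullet$. So
theorem~\ref{main_theorem} fails for $I=B=\R[x,y]/(x^2+y^2-1)$, which has
$B^\bullet=\R^\bullet$ and $K_1(B)\cong\R^\bullet\oplus\Z/2$
\cite[\S13]{Mil71}.
\end{example}

\section{The symbol group $D$}\label{section:D}
In this section $I\subset\rad(B)$, so $\Gamma=1+I$. A crossed module
$\partial:E\to\Gamma$ determines a strict monoidal groupoid. Its objects
are the elements of $\Gamma$, and a morphism $g\to h$ is an $x\in E$ with
$\partial x=hg^{-1}$. Composition is multiplication in $E$. The tensor
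product is multiplication on objects, and
$x\otimes y={}^hy\,x=x\,{}^gy$ for $x:g\to h$.

Both $\partial$ and the action of $\Gamma$ respect the relations of
definition~\ref{define_D}, so $D\to\Gamma$ is a crossed module by (D0).
Call its groupoid $\cy D$. Then $\sy{a,b}$ is a morphism $1-ba\to1-ab$ and
(D2) reads
\begin{equation}\label{D2tensor}
\sy{a,b+c-bac}=\sy{a,b}\otimes\sy{a,c}.
\end{equation}
In particular $\sy{a,0}=1$. The next lemma will also be applied to a
second crossed module.

\begin{lemma}\label{formal}
Suppose the groupoid of a crossed module over $\Gamma$ contains morphisms
$\sy{a,b}:1-ba\to1-ab$, for $a\in I$ or $b\in I$, which satisfy
{\rm(D1)} and {\rm(D3)}. For $u,g\in\Gamma$ put
\[
\kappa_u(g)=\sy{u,(1-g)u^{-1}}:g\to ugu^{-1},\qquad
\chi_{g,u}=\kappa_u(g)\otimes1_u:gu\to ug.
\]
\begin{itemize}
\item[\rm a)] We have $\sy{1,b}=1$,
$\kappa_{uv}(g)=\kappa_u(vgv^{-1})\kappa_v(g)$ and
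\[
\kappa_u(1-ab)\sy{a,b}=\sy{uau^{-1},ubu^{-1}}\kappa_u(1-ba).
\]
\item[\rm b)] The relations (\ref{D2tensor}) are equivalent to the relations
\begin{equation}\label{additive}
\sy{a+a',b}=\bigl(\sy{a',u^{-1}b}\otimes\sy{a,b}\bigr)\circ\chi_{g,u}^{-1},
\end{equation}
where $u=1-ba$, $g=1-u^{-1}ba'$, and either $b\in I$ or $a,a'\in I$.
\end{itemize}
\end{lemma}
\begin{proof}
a) The first two equations follow directly from (D3), and by (D3) both
sides of the third equal $\sy{ua,bu^{-1}}$.

b) By (D1), (\ref{D2tensor}) is equivalent to
$\sy{p+a-pba,b}=\sy{p,b}\otimes\sy{a,b}$. Substitute $p=a'u^{-1}$. Then
$\sy{p,b}=\sy{a',u^{-1}b}\sy{u^{-1},ba'}$, and by a) the last symbol is
$\kappa_{u^{-1}}(ugu^{-1})=\kappa_u(g)^{-1}$.
\end{proof}

\begin{proposition}\label{symmetric}
The morphisms $\chi_{g,u}$ make $\cy D$ symmetric monoidal, and $\Gamma$
acts trivially on $\Ker\partial$.
\end{proposition}
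\begin{proof}
By (\ref{D2tensor}), $\kappa_u(gh)=\kappa_u(g)\otimes\kappa_u(h)$. The
symbols generate $\cy D$, so lemma~\ref{formal}a) shows that
$\kappa_u(h)\,x={}^ux\,\kappa_u(g)$ for every $x:g\to h$. Taking $g=h=1$
gives the second assertion. It also follows that $\chi_{g,u}$ is natural
in $g$ and that $\kappa_{uv}(g)={}^u\kappa_v(g)\,\kappa_u(g)$. The
formulae for $\kappa_u(gh)$ and $\kappa_{uv}(g)$ are the two hexagon
axioms. It remains to prove $\kappa_u(v)\kappa_v(u)=1$, which will also
give naturality in $u$.

Put $\xi=u^{-1}-1$, $\eta=v^{-1}-1$, $z=1-\eta\xi$, $z'=1-\xi\eta$ and
$t=\sy{\xi,\eta}$. Note that $vzu=u+v-1=uz'v$. Equation (\ref{additive})
with $(a,a',b)=(1,\xi,1-v)$ gives $\sy{u^{-1},1-v}=t\,\kappa_v(z)^{-1}$ in
$D$. The left side is $\kappa_{u^{-1}}(vz)=\kappa_u(z'v)^{-1}$, so
\begin{equation}\label{star0}
\kappa_u(z'v)\,t=\kappa_v(z).
\end{equation}
Expand this equation, and the one obtained by exchanging $u$ and $v$:
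\[
\kappa_u(z')\;{}^{z'}\kappa_u(v)\;t=\kappa_v(z),\qquad
\kappa_v(z)\;{}^{z}\kappa_v(u)\;t^{-1}=\kappa_u(z').
\]
Hence ${}^{z'}\kappa_u(v)\;t\;{}^z\kappa_v(u)\;t^{-1}=1$. By (D0) the left
side is ${}^{z'}(\kappa_u(v)\kappa_v(u))$.
\end{proof}

\begin{notation}
In a symmetric monoidal category, a permutation of the factors of a
product determines a single natural isomorphism \cite[XI.1]{Mac98}. Given
factorizations of the source and target of $f$, we write
$f\approx f_1\otimes\dots\otimes f_k$ if the two sides agree after these
factors are permuted into the matching positions.
\end{notation}
Put $\tilde a=(1-ab)^{-1}a$ and $\tilde b=(1-ba)^{-1}b$. Equation
(\ref{additive}), its inverse, and (\ref{star0}) now take the following
form in $\cy D$:
\begin{align}
\sy{a+a',b}&\approx\sy{a,b}\otimes\sy{a',\tilde b}:
  (1-ba)(1-\tilde ba')\to(1-a'\tilde b)(1-ab),\label{A1}\\
\sy{a,b+b'}&\approx\sy{a,b}\otimes\sy{\tilde a,b'}:
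  (1-b'\tilde a)(1-ba)\to(1-ab)(1-\tilde ab'),\label{A2}\\
\id&\approx1_u\otimes1_v\otimes\sy{\xi,\eta}:
  v\cdot z\cdot u\to u\cdot z'\cdot v.\label{star}
\end{align}

\section{Proof of Theorem~\ref{main_theorem}}\label{section:main}
We use three properties of the Bousfield--Kan functor $\Z_\infty$
\cite[I.5, II.5, V.3]{BK72}. It takes integral homology equivalences to
homotopy equivalences. It preserves a fibration of connected spaces if
the fundamental group of the base acts trivially on the homology of the
fibre. It does not change the homotopy type of a connected H-space. In
particular $\Z_\infty\BB\GL(B)\simeq\BB\GL(B)^+$.

\begin{proof}[Proof of theorem~\ref{main_theorem}, given the propositions below]
By lemmas~\ref{common_rows} and~\ref{classifying} there are maps,
natural in $(B,I)$,
\[
\BB G_\Q\simeq|W_\Q|\longrightarrow Y\xleftarrow{\ \iota\ }|X| .
\]
Both arrows are homology equivalences, by propositions~\ref{contraction}
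and~\ref{cubes}. Proposition~\ref{stable} gives
$\Z_\infty\BB G_\Q\simeq F(B,I)$. Since $|X|$ and $Y$ are connected
H-spaces, applying $\Z_\infty$ yields
\begin{equation}\label{equivalences}
|X|\simeq Y\simeq F(B,I),
\end{equation}
through a zigzag of natural equivalences.
\end{proof}

\subsection{The Homology of $G_\Q$}
In this subsection $I$ is an arbitrary ideal. The first lemma adapts a
doubling argument of Quillen~\cite{Qui76}, used for triangular groups by
Suslin~\cite{Sus81}.

\begin{lemma}\label{affine}
For finite ordered sets $T\subset S$, the retraction
$G_{S\times\Q,T\times\Q}\to G_{T\times\Q}$ is a homology equivalence. The
same holds with columns in place of rows.
\end{lemma}
\begin{proof}
Let $H=G_{S\times\Q,T\times\Q}$ and regard the retraction as a map
$p:H\to H$. It suffices to show that $p_*=\id$ on homology with
coefficients in any field.

Choose an increasing map $\Q\times\{1,2\}\to\Q$. Apply its two components
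to the second coordinate of $T\times\Q$, and fix all other indices. This
gives homomorphisms $j_1,j_2:H\to H$ with commuting images, and hence a
homomorphism $\mu:H\times H\to H$. The map $j_{1*}$ is injective, because
on any finite set of indices $j_1$ agrees with an order automorphism
preserving $T\times\Q$.

List the indices in $T\times\Q$ first and write
$g=\smat{h&y\\0&1}\in H$. Then
\[
\mu(g,g)=\begin{pmatrix}h&0&y\\0&h&y\\0&0&1\end{pmatrix},\qquad
w\mu(g,g)w^{-1}=\mu(pg,g)\quad\text{for}\quad
w=\begin{pmatrix}1&-1&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
If $g$ ranges over matrices supported on a fixed finite set, we may cut
these blocks down to finite size, and then $w\in H$ because
$j_1(i)<j_2(i)$. Every homology class has finite support, so
$\mu_*\Delta_*=\mu_*(p\times1)_*\Delta_*$, where $\Delta$ is the diagonal.
Suppose $p_*=\id$ in degrees below $n$, and let $x$ have degree $n$. By the
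K\"unneth formula the last equation reduces to $j_{1*}(x-p_*x)=0$, so
$p_*x=x$.

For columns, transpose, reverse the order and use the opposite ring.
\end{proof}

\begin{lemma}\label{position}
Let $S$ be a finite set with a transitive relation $\prec$. Declare
$(s,q)\prec(s',q')$ in $S\times\Q$ if $s\prec s'$, or if $s=s'$ and $q<q'$.
The maps $s\mapsto(s,q)$, $q\in\Q$, all induce the same homomorphism
$H_*G(S,\prec)\to H_*G(S\times\Q,\prec)$.
\end{lemma}
\begin{proof}
Consider first the embeddings $\Gamma\to G_\Q$ at two indices $q<q'$. In
these two rows and columns, send $g\in\Gamma$ to
\[
\begin{pmatrix}g&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}g&0\\g-1&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\g-1&g\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&g\end{pmatrix}.
\]
These are four homomorphisms $\Gamma\to G_\Q$. Identify $\Q$ with
$\{1,2\}\times\Q$ by cutting at an irrational number between $q$ and $q'$.
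The first two homomorphisms agree on homology by the column version of
lemma~\ref{affine}, and the last two by the row version. The middle two
are conjugate by $\smat{1&-1\\0&1}\in G_\Q$.

Now apply this to the ring $\Z1+\mathfrak r(S,\prec)\subset M_S(B)$ and its
ideal $\mathfrak r(S,\prec)$. For that pair, $\Gamma$ is $G(S,\prec)$ and
$G_\Q$ is contained in $G(S\times\Q,\prec)$.
\end{proof}

Let $N=\{q\in\Q\mid q^2<2\}$. Let $\prec^+$ and $\prec^-$ be the relations
on $\Q$ obtained from $<$ by adding, respectively removing, all pairs in
$N\times N$. They are transitive since $N$ is an interval. Put
$G^\pm=G(\Q,\prec^\pm)$, so that $G^-\subset G_\Q\subset G^+$.

\begin{lemma}\label{moving}
The following are homology equivalences:
\begin{itemize}
\item[\rm a)] the map $G_\Q\to G_\Q$ induced by any increasing map $\Q\to\Q$;
\item[\rm b)] the inclusion $\GL_N(B)\to G^+$;
\item[\rm c)] the inclusions $G_{\Q\setminus N}\to G^-\to G_\Q$.
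\end{itemize}
\end{lemma}
\begin{proof}
Let $S\subset\Q$ be finite, with the relation induced by $<$, $\prec^+$ or
$\prec^-$ respectively.

a) Say that an increasing map $\alpha:S\to\Q$ \emph{interlaces} another,
$\beta$, if $\alpha(s)<\beta(s)$ for all $s$ and $\beta(s)<\alpha(s')$ for
$s<s'$. There is then an increasing $\gamma:S\times\Q\to\Q$ with
$\gamma(s,0)=\alpha(s)$ and $\gamma(s,1)=\beta(s)$, so $\alpha_*=\beta_*$ by
lemma~\ref{position}. The increasing maps are the rational points of an
open convex subset of $\R^S$. Subdivide the segment between any two of
them so finely that consecutive points $\alpha,\alpha'$ both interlace
$\alpha+\delta$, for a small rational $\delta>0$. This shows that all
increasing maps $S\to\Q$ agree on homology. Hence the map in a) induces
the identity.

b) Repeat the argument with the increasing maps which send $S\cap N$ into
$N$. This is again an open convex condition, and $\gamma$ can be chosen to
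send $(S\cap N)\times\Q$ into $N$, so that it carries $\prec$ to $\prec^+$.
One of these maps is the inclusion and another has image in $N$, which
proves surjectivity. Injectivity holds because $G^+\subset\GL_\Q(B)$ and
each finite subset of $N$ is fixed pointwise by a bijection $\Q\to N$.

c) Order $S\times\Q$ lexicographically, except that within
$(S\cap N)\times\Q$ the second coordinates are compared first. The end-points
of $N$ are irrational, so there is an increasing $\gamma:S\times\Q\to\Q$
with $\gamma(s,0)=s$ and $\gamma(s,q)\notin N$ for $q\neq0$. It carries
$\prec$ to $\prec^-$. By lemma~\ref{position}, $G_{\Q\setminus N}\to G^-$ is
therefore surjective on homology. The composite in c) is a homology
equivalence by a), since $\Q\setminus N\cong\Q$ as an ordered set.
\end{proof}

\begin{proposition}\label{stable}
For every ideal $I$ there is a natural equivalence
$\Z_\infty\BB G_\Q\simeq F(B,I)$.
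\end{proposition}
\begin{proof}
Reducing the $N\times N$ block modulo $I$ is a homomorphism
$G^+\to\GL_N(A)$ with kernel $G^-$. Let $\bar G$ be its image. The image of
$\GL_N(B)$ contains the elementary group $[\GL_N(A),\GL_N(A)]$, so it equals
$\bar G$ by lemma~\ref{moving}b) in degree one. Since $\GL_N(B)$ commutes with
$G_{\Q\setminus N}$, lemma~\ref{moving}c) shows that $\bar G$ acts trivially on
$H_*G^-$. We obtain a fibration
\[
\Z_\infty\BB G^-\to\Z_\infty\BB G^+\to\Z_\infty\BB\bar G .
\]
By lemma~\ref{moving} the fibre is $\Z_\infty\BB G_\Q$ and the total space
is $\BB\GL(B)^+$. The base is the covering space of $\BB\GL(A)^+$
belonging to the image of $K_1(B)$, because $\BB\bar G$ maps acyclically to
that H-space. Hence the fibre is $F(B,I)$.
\end{proof}

\subsection{Contracting Indices}
\begin{proposition}\label{contraction}
The projection $\cy U\to\cy C(Y)$ is a quasi-isomorphism. If $I$ has common
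rows then $|W_\Q|\to Y$ is a homology equivalence.
\end{proposition}
\begin{proof}
Let $\Phi(S,T)$ be the unnormalized or the normalized total chain
complex of $W_{S,T}$. Its colimit over $\cy T$ is $\cy U$ or $\cy C(Y)$
respectively. We claim that $\hocolim\Phi\to\colim\Phi$ is a
quasi-isomorphism. This gives the first assertion, because the two choices
of $\Phi(S,T)$ are quasi-isomorphic.

Fix $R=\{1,\dots,r\}$. Consider contravariant functors $\Psi$ to abelian
groups from the category of finite ordered sets under $R$ and increasing
maps. Define a functor on $\cy T$ by
\[
\widehat\Psi(S,T)=\bigoplus_{R\to T}\Psi(R\to T\subset S),
\]
the sum being over increasing maps. The operation $\Psi\mapsto\widehat\Psi$
is exact and preserves sums. It sends the free functor represented by
$R\to S_0$ to the free functor represented by $(S_0,R)$, whose colimit is
$\Z=\Psi(\id_R)$. Resolving $\Psi$ by sums of such functors shows that
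$\widehat\Psi$ has colimit $\Psi(\id_R)$ and no higher derived colimits. Now
sort arrays by the set of indices with $k_i>0$. This expresses $\Phi$, in
each degree, as a direct sum of functors $\widehat\Psi$, and the claim follows.

For the second assertion take $\Phi$ normalized. Put
$S^*=(S\sqcup\{\infty\})\times\Q$, embed $S$ in $S^*$ as $S\times\{0\}$, and
let $\Phi^*(S,T)=\Phi(S^*,T^*)$. Adjoining and contracting indices give maps
\begin{equation}\label{retract}
\hocolim\Phi\to\hocolim\Phi^*\to\cy C(Y),
\end{equation}
whose composite is a quasi-isomorphism by the claim.
Lemmas~\ref{classifying} and~\ref{affine} identify the homology of
$\Phi^*(S,T)$ with $H_*G_{T^*}$. So by lemma~\ref{moving}a), $\Phi^*$ sends
every morphism to a quasi-isomorphism. The natural morphisms
$(S,T)\leftarrow(S,\emptyset)\to(\emptyset,\emptyset)$ contract the nerve of
$\cy T$. Hence every map $\Phi^*(S,T)\to\hocolim\Phi^*$ is a
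quasi-isomorphism.

Taking $S=\emptyset$ in (\ref{retract}) shows that $H_*|W_\Q|\to H_*Y$ is
surjective. An element of its kernel comes from some $x\in H_*|W_S|$ with
$S\subset\Q$ finite. Then $x$ vanishes in $\hocolim\Phi$, so in
$\hocolim\Phi^*$, so in $H_*|W_{S^*}|$. There is an order isomorphism
$S^*\cong\Q$ fixing $S$, so $x$ vanishes in $H_*|W_\Q|$.
\end{proof}

\subsection{From Simplices to Cubes}
To compare $Y$ with $|X|$ we must trade long sequences for extra indices. For
instance, with a new basis vector $f$, the triangle $(v_0,v_1,v_2)$ can be
imitated by the square $(v_0,f),(v_1-f,v_2-f)$. Three sides of this square
are the sides of the triangle. The method of acyclic models will dispose
of the fourth side and of its higher analogues.

\begin{definition}
Let $L$ be a non-empty finite set and let $\Lambda\subset\Z L$ be generated
by the differences of elements of $L$. A \emph{network} over $L$ is an
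abelian group $Q\supset\Z L$ with $m\geq0$ sequences in $Q$, each of length
at least two, such that for every transversal $(t_1,\dots,t_m)$:
\begin{enumerate}
\item the elements of $L$ and $t_1,\dots,t_m$ form a basis of $Q$;
\item any two terms of the $j$th sequence differ by an element of
$\Lambda+\sum_{l>j}\Z t_l$.
\end{enumerate}
Networks are taken up to isomorphism fixing $L$. The subgroup
$Q^0=\Lambda+\sum_j\Z t_j$ is independent of the transversal. An
\emph{output} is an element of $Q$ which, modulo the span of each
transversal, is congruent to some element of $L$.
\end{definition}

Networks with some marked elements of $Q$ generate a chain complex, graded
by dimension, with the same differential as $\cy U$. We use two versions.
In the \emph{simplicial} version all networks are allowed, and those with
two equal consecutive terms in a sequence are set to zero. In the
\emph{cubical} version all sequences have length two. A marked network
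is then set to zero only if some sequence is $(e,e)$ and $Q=Q'\oplus\Z e$,
where $Q'$ contains $L$, the marks and the other sequences. In both versions
the networks set to zero span a subcomplex.

Let $\cy O(L)$ and $\cy O^\square(L)$ be the simplicial and cubical complexes
of networks with one marked output. They are functorial for injections of
$L$, and there is a natural chain map $\cy O^\square(L)\to\cy O(L)$.

\begin{lemma}\label{acyclic}
The complexes $\cy O(L)$ and $\cy O^\square(L)$ have no homology in
positive degrees.
\end{lemma}
\begin{proof}
Work in either version. Let $J_p$ be the complex of networks with $p$
marked elements of $Q^0$. Consider a network with a mark $q$. Put $q^0=0$ if
we are in $J_p$, and let $q^0$ be a fixed element of $L$ if $q$ is an output.
Define $h$ by adding a summand $\Z e$ to $Q$, inserting $(q^0-e,\,q-e)$ as a
new first sequence, and changing the mark $q$ to $e$. The two faces in the
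new direction impose $e=q$ and $e=q^0$. So $h$ is a chain homotopy between the
identity and the map which changes $q$ to $q^0$. It follows that marking
with $q^0$ defines homotopy equivalences from $J_0$ to every $J_p$ and to the
complex in the lemma, with inverses which forget the marks.

It remains to compute $H_*J_0$. A network whose first sequence is
$(e,e+q_1,\dots,e+q_p)$ is the same thing as the network formed by its
other sequences, together with the marks $q_1,\dots,q_p$. Filter $J_0$ by $p$,
with the network $m=0$ in filtration zero. This is a filtration by
subcomplexes, since for $p=1$ the two faces in the first direction cancel.
We show that the quotients for $p\geq1$ are acyclic.

In the cubical version the only such quotient is, up to shift, the cokernel
of the injective equivalence $J_0\to J_1$. In the simplicial version, regard
the marks as a tuple $(0,q_1,\dots,q_p)$ up to translation. Deleting and
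repeating entries makes $p\mapsto J_p$ a simplicial chain complex whose
homology is simplicially constant. The $p$th quotient is, up to shift, $J_p$
modulo degeneracies. It is acyclic because normalization is an exact functor.
\end{proof}

Let $V$ be an array of type $(k_1,\dots,k_r)$ in a module $P$, not
necessarily reduced. For each $i$ let $\gamma_i$ be a network over
$[k_i]=\{0,\dots,k_i\}$, with group $Q_i$ and output $q_i$. In
$P\oplus\bigoplus_iB\otimes Q_i$ identify each $a\in[k_i]$ with $v_{ia}$.
Replace the $i$th sequence of $V$ by the one-term sequence $(q_i)$ followed by
the sequences of $\gamma_i$.

The result is an array. Indeed, fix a transversal of each $\gamma_i$. Together
these form a basis of a complement to $P$. Modulo the $i$th of them, $q_i$
equals some $v_{ia_i}$, and $(v_{ia_i})_i$ is a basis of $P$. Moreover, the
image of $\Lambda\subset Q_i$ lies in $IP+\sum_{j>i}Bv_{ja_j}$, and each such
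$v_{ja_j}$ is a combination of $q_j$ and the transversal of $\gamma_j$. This
verifies definition~\ref{define_array}.

Contract the sequences $(q_i)$ and call the resulting reduced array
$V(\gamma_1,\dots,\gamma_r)$. The construction commutes with taking faces of
the $\gamma_i$, so it defines compatible chain maps
\[
\textstyle\bigotimes_i\cy O([k_i])\to\cy C(Y),\qquad
\bigotimes_i\cy O^\square([k_i])\to\cy C(X),
\]
where $\cy C(X)$ is the cellular complex of $|X|$. For the second map, note
that a cubical network which is set to zero produces a matrix in the image of
some $s_j$. If $\delta^j:[k_i-1]\to[k_i]$ omits $j$, then substituting
$\delta^j\gamma_i$ in $V$ has the same effect as deleting $v_{ij}$ and
substituting $\gamma_i$.

\begin{proposition}\label{cubes}
For every ideal $I$, the map $\iota:|X|\to Y$ is a homology equivalence.
\end{proposition}
\begin{proof}
Write $\ell_0,\dots,\ell_k$ for the basis of $\Z[k]$. For $k\geq1$ let
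$\sigma_k$ be the network in $\Z[k]\oplus\Z e$ with the single sequence
$(\ell_0-e,\dots,\ell_k-e)$ and output $e$. Let $\sigma_0$ have no sequences
and output $\ell_0$. Then $\partial\sigma_k=\sum_j(-1)^j\delta^j\sigma_{k-1}$,
and $V(\sigma_{k_1},\dots,\sigma_{k_r})$ is $V$ with its one-term sequences
contracted.

By lemma~\ref{acyclic} we may choose inductively chains
$\rho_k\in\cy O^\square([k])$ of degree $k$ and $\theta_k\in\cy O([k])$ of
degree $k+1$ with $\rho_k=\sigma_k$ and $\theta_k=0$ for $k\leq1$, and
\[
\partial\rho_k=\sum_j(-1)^j\delta^j\rho_{k-1},\qquad
\partial\theta_k+\sum_j(-1)^j\delta^j\theta_{k-1}=\sigma_k-\rho_k .
\]
Put $\rho(V)=V(\rho_{k_1},\dots,\rho_{k_r})$ and
\[
\theta(V)=\sum_i(-1)^{k_1+\dots+k_{i-1}}
V(\rho_{k_1},\dots,\rho_{k_{i-1}},\theta_{k_i},
\sigma_{k_{i+1}},\dots,\sigma_{k_r}).
\]
Neither expression changes when an index with $k_i=0$ is contracted,
because $\rho_0=\sigma_0$ and $\theta_0=0$. Therefore $\rho:\cy U\to\cy C(X)$ is
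a chain map, and $\theta$ is a homotopy between $\iota\rho$ and the projection
$\cy U\to\cy C(Y)$. By proposition~\ref{contraction}, $\iota_*\rho_*$ is an
isomorphism.

It now suffices to see that $\rho_*$ is surjective. The arrays of type
$(1,\dots,1)$ span the unnormalized cubical complex of $X$ inside $\cy U$,
and on this subcomplex $\rho$ is the projection to $\cy C(X)$. As for any
cubical set, that projection maps the subcomplex $\bigcap_i\Ker d_i^0$
isomorphically onto $\cy C(X)$.
\end{proof}
This completes the proof of theorem~\ref{main_theorem}.
Corollary~\ref{augmentation} follows from the two theorems, since a
section of $\epsilon$ splits the long exact sequence of $K$-groups.

\section{Proof of Theorem~\ref{K2_theorem}}\label{section:K2}
Let $I\subset\rad(B)$. By (\ref{equivalences}), the homotopy sequence of the
pair $(Y,\BB\Gamma)$ reads
\[
0\to K_2(B,I)\to\pi_2(Y,\BB\Gamma)\to\Gamma\to K_1(B,I)\to0 .
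\]
We shall construct inverse isomorphisms $\phi$ and $\psi$ between the crossed
modules $\pi_2(Y,\BB\Gamma)$ and $D$.

By Whitehead's theorem~\cite{Whi49}, $\pi_2(Y,\BB\Gamma)$ is the free crossed
module on the relative $2$-cells, modulo the boundaries of the relative
$3$-cells. So its monoidal groupoid $\Pi$ is generated by morphisms
\[
s(M):v(1-ba)\cdot u\to u(1-ab)\cdot v,
\]
one for each matrix (\ref{square}). The source is the path which eliminates
index $1$ and then $2$, and the target eliminates $2$ and then $1$. There are
three kinds of relation.
\begin{itemize}
\item If a row of $M$ is that of the identity matrix then $s(M)=\id$.
\item A \emph{prism} $(v_0,v_1,v_2),(w_0,w_1)$ gives
$s_{02}=(1\otimes s_{01})\circ(s_{12}\otimes1)$, where $s_{ij}$ belongs to the
square $(v_i,v_j),(w_0,w_1)$. Prisms of type $(1,2)$ give the same relation
with the two indices exchanged and $s^{-1}$ in place of $s$.
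\item A \emph{cube} $M\in X_3$ has six paths, named by their order of
elimination. Its six faces give two composites, which must agree:
\begin{equation}\label{routes}
132\to123\to213\to231\qquad\text{and}\qquad132\to312\to321\to231 .
\end{equation}
\end{itemize}

\begin{proposition}\label{phi}
There is a morphism of crossed modules $\phi:\pi_2(Y,\BB\Gamma)\to D$ with
$\phi(s(M))\approx1_u\otimes1_v\otimes\sy{a,b}$.
\end{proposition}
\begin{proof}
The first kind of relation is respected since $\sy{0,b}=\sy{a,0}=1$. By
(D1), exchanging the two indices inverts the formula for $\phi$. We may
therefore rename indices freely, provided we use only that every cycle of
off-diagonal entries has a member in $I$. That property ensures that the
relations invoked below apply.

\emph{Prisms.} Write $v_0=e_1$, $w_0=e_2$ and
\[
v_1=u(e_1-ae_2),\quad v_2=u'u(e_1-(a+a')e_2),\quad w_1=v(e_2-be_1).
\]
Then $v_2=u'(v_1-ua'e_2)$ and $w_1=v(1-ba)(e_2-\tilde bu^{-1}v_1)$. So the
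symbol occurring in $\phi(s_{12})$ is
$\sy{ua',\tilde bu^{-1}}=\kappa_u(h)\sy{a',\tilde b}$, with $h=1-a'\tilde b$.
In the composite $(1\otimes\phi s_{01})(\phi s_{12}\otimes1)$ we may, by
naturality, apply $\kappa_u(h)$ last. At that point $h$ stands just to the left
of $u$, and $\kappa_u(h)\otimes1_u$ is the symmetry. Hence the composite is
\begin{gather*}
\approx1_{u'}\otimes1_u\otimes1_v\otimes\sy{a,b}\otimes\sy{a',\tilde b}:\\
v\,(1-ba)\,(1-\tilde ba')\,u'\,u\to u'\,u\,h\,(1-ab)\,v,
\end{gather*}
which is $\phi(s_{02})$ by (\ref{A1}).

\emph{Reduction to two cubes.} Evaluating $\phi$ on the boundaries of
$3$-cells gives the usual obstruction cocycle $\omega$ on $(Y,\BB\Gamma)$. It
takes values in $\Ker\partial$, on which $\Gamma$ acts trivially by
proposition~\ref{symmetric}. We have shown that $\omega$ vanishes on prisms.
The cocycle condition on arrays of type $(2,1,1)$ and its permutations then
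says that $\omega$ is additive in each direction:
$\omega(v_0,v_2)=\omega(v_0,v_1)+\omega(v_1,v_2)$, the other two sequences
being fixed.

If row $i$ of a cube is $ue_i$, then $\phi$ sends the four faces containing
direction $i$ to symmetries, and the other two faces are equal. So $\omega=0$ by
naturality. A general row $i$ is $u(e_i-pe_j-qe_k)$. Since $I\subset\rad(B)$, we
may refine the $i$th sequence to
\[
e_i,\quad e_i-pe_j,\quad e_i-pe_j-qe_k,\quad u(e_i-pe_j-qe_k).
\]
By additivity we are reduced to cubes whose $i$th row has diagonal entry $1$
and at most one other non-zero entry. The changes of basis involved do not affect
rows with a zero in column $i$. Do this for one row, and rename indices so that
it becomes $e_1-ae_2$. Do it next for row $3$. Finally split off the diagonal
entry of row $2$, which needs no change of basis in the remaining cube. We are
left with
\[
M'=\begin{pmatrix}1&-a&0\\-b&1&-p\\-c&0&1\end{pmatrix},\qquad
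M''=\begin{pmatrix}1&-a&0\\-b&1&-p\\0&-q&1\end{pmatrix}.
\]

\emph{The cube $M'$.} Put $p'=(1-ba)^{-1}p$. The first route in
(\ref{routes}) uses the symbols $\sy{ca,p'}$, $\sy{a,b}$, $\sy{ap',c}$ in turn.
By (D3) and (D1) it equals
\[
\sy{a,b}\otimes\bigl(\sy{ap',c}\sy{ca,p'}\bigr)=\sy{a,b}\otimes\sy{a,p'c}.
\]
The second route is $\sy{a,b+pc}$. The two agree by (\ref{D2tensor}).

\emph{The cube $M''$.} Put $u=1-ba$, $v=1-pq$, $\tilde a=au^{-1}$ and
$\tilde q=qv^{-1}$. In the notation of (\ref{star}), $\xi=b\tilde a$ and
$\eta=p\tilde q$. The first route uses $\sy{q,p+\xi p}$, $\sy{a,b}$,
$\sy{\tilde ap,\tilde qb}$ in turn. The second uses the identity,
$\sy{a,b+\eta b}$, $\sy{q,p}$. By (\ref{A2}) the two routes are
\begin{align*}
&\approx\sy{a,b}\otimes\sy{q,p}\otimes
 \bigl(\sy{\tilde ap,\tilde qb}\sy{\tilde q,\xi p}\bigr)
 &&\text{with source $u\cdot z'\cdot v$},\\
&\approx\sy{a,b}\otimes\sy{q,p}\otimes\sy{\tilde a,\eta b}
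 &&\text{with source $v\cdot z\cdot u$},
\end{align*}
both with target $(1-ab)(1-\tilde a\eta b)(1-qp)$. Two applications of (D3)
give
\[
\sy{\tilde ap,\tilde qb}\sy{\tilde q,\xi p}=\sy{\tilde a\eta,b}
=\sy{\tilde a,\eta b}\sy{\eta,\xi}.
\]
So the routes agree by (\ref{star}) and (D1), and $\omega=0$.
\end{proof}

\begin{proposition}\label{psi}
There is a surjective morphism of crossed modules
$\psi:D\to\pi_2(Y,\BB\Gamma)$ which sends $\sy{a,b}$ to
$t(a,b)=s\smat{1&-a\\-b&1}$ for $b\in I$.
\end{proposition}
\begin{proof}
\emph{Relations {\rm(D1)} and {\rm(D3)}.} In the cubes
\[
\begin{pmatrix}1&-a&0\\0&1&-b\\-c&0&1\end{pmatrix}\ (c\in I),\qquad
\begin{pmatrix}1&0&-1\\-b&1&0\\0&-a&1\end{pmatrix}\ (a,b\in I)
\]
all the faces $d_i^0$ give identities. The first cube yields
$t(ab,c)=t(a,bc)\,t(b,ca)$, whence $t(1,c)=1$. The second yields
$t(a,b)\,t(b,a)=t(1,ab)=1$. We may thus extend $t$ consistently by
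$t(b,a)=t(a,b)^{-1}$. Given (D1), relation (D3) is invariant under cyclic
permutation of $a,b,c$, so it holds in all cases. Lemma~\ref{formal} now
applies to $\Pi$ and defines $\kappa$ and $\chi$ there.

\emph{A symmetry on $\Pi$.} Put $\chi'_{v,u}=s(\diag(u,v)):vu\to uv$. Prisms
with diagonal faces give the two hexagon axioms. The cubes $(u)\oplus M$ and
$M\oplus(u)$ give naturality. The first of the cubes
\[
\begin{pmatrix}1&0&-1\\0&v&0\\u-1&0&1\end{pmatrix},\qquad
\begin{pmatrix}u&-1&0\\0&1&-a\\0&0&v\end{pmatrix},\qquad
\begin{pmatrix}u&0&0\\0&v&-1\\-b&0&1\end{pmatrix}
\]
gives $\chi'_{u,v}\chi'_{v,u}=1$, since $t(1,1-u)=1$. So $\chi'$ is a symmetry.
The second gives
$(1_u\otimes x)\circ s\smat{u&-a\\0&v}=\chi'_{v,u}\circ(x\otimes1_u)$ with
$x=s\smat{1&-a\\0&v}$. The third gives
$s\smat{u&0\\-b&v}\circ(1_v\otimes y)=(y\otimes1_v)\circ\chi'_{v,u}$ with
$y=s\smat{u&0\\-b&1}$. By naturality, $s(M)=\chi'_{v,u}$ for every triangular
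$M$ with diagonal $(u,v)$.

In a prism with a sequence $(v_0,v_1,uv_1)$ the face $s_{12}$ is triangular.
Applying this in both directions gives, for the general matrix (\ref{square}),
\begin{equation}\label{normal_form}
s(M)\approx1_u\otimes1_v\otimes t(a,b)
\end{equation}
with respect to $\chi'$.

\emph{The remaining relations.} Take the prisms in the proof of
proposition~\ref{phi} with $u=u'=v=1$. By (\ref{normal_form}) they give
(\ref{additive}) for $t$, with $\chi'$ in place of $\chi$. Type $(2,1)$ covers
the case $b\in I$, and type $(1,2)$ the case $a,a'\in I$. In the latter put
$b=1$, so that $u=1-a$ and $g=1-u^{-1}a'$ are arbitrary elements of $\Gamma$. We
obtain
\[
\chi'_{g,u}=t(a',u^{-1})\otimes1_u=\kappa_u(g)\otimes1_u=\chi_{g,u}.
\]
Hence (\ref{D2tensor}) holds for $t$, by lemma~\ref{formal}b). Naturality of
$\chi$ and lemma~\ref{formal}a) show that ${}^ut(a,b)=t(uau^{-1},ubu^{-1})$.
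This gives (D2), and also (D0) because $\pi_2(Y,\BB\Gamma)$ is a crossed
module. So $\psi$ exists. Its image contains the symmetries, and therefore every
$s(M)$ by (\ref{normal_form}).
\end{proof}

The composite $\phi\psi$ fixes the generators of $D$, and $\psi$ is
surjective. Hence $\psi$ is an isomorphism, which proves
theorem~\ref{K2_theorem}.\hspace*{\fill}\qed

\end{document}
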